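\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{The drift method gives an atlas of the Einstein constraint equations, but not a global chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maxwell's drift method was designed to parametrise solutions of the Einstein constraint equations far from constant mean curvature. We study it on closed manifolds of dimension $n\geq3$, with no smallness assumption. A vacuum solution without conformal Killing fields lies in a drift chart, for a suitable lapse and drift, if and only if its conformal class is a free parameter at the linearised level. The obstruction is explicit and has infinite codimension. Every fold outside it is therefore a coordinate singularity. A similar criterion holds with a scalar field and with conformal Killing fields. Globally the method fails: the drift system can have arbitrarily many solutions when $3\leq n\leq 11$, and its solutions admit no \textit{a priori} bounds in any dimension.
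\end{abstract}

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\geq3$. Suppose that $M$ is a spacelike slice in a solution of the Einstein equations, coupled to a scalar field with smooth potential $\mathcal V$. It inherits a metric $g$, a second fundamental form $K$, the value $\psi$ of the field and its normal derivative $\pi$. We write $\tau=\operatorname{tr}K$ and $A=K-\frac\tau ng$. These data satisfy the constraint equations
\begin{equation}\label{con}
R+\tau^2-|K|^2=\pi^2+|d\psi|^2+2\mathcal V(\psi),\qquad d\tau-\dv K=\pi\,d\psi,
\end{equation}
and all solutions of \eqref{con} arise in this way \cite{CBG69}. By vacuum we mean $\psi=\pi=\mathcal V=0$.

The conformal method of Lichnerowicz and York turns \eqref{con} into a determined system by prescribing a conformal class, a transverse-traceless (TT) tensor and the mean curvature. In place of the mean curvature, the drift method of Maxwell \cite{Max21} prescribes a constant $\tau_*$, the volumetric momentum, and a vector field $V$, the drift. Set
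\[
\kappa=\frac{n-1}n,\qquad \Delta=-\dv\nabla,\qquad \cL W=2\nabla^sW-\frac2n(\dv W)g,
\]
where $\nabla^s$ is the symmetrised covariant derivative. Given data $(g,U,\tau_*,V,\psi,\pi)$, with $U$ a TT tensor, and a lapse $N>0$, one seeks a solution $(\hat g,\hat K,\psi,\hat\pi)$ of the form
\begin{equation}\label{ansatz}
\hat g=e^{2\phi/n}g,\quad \hat A=e^{-\phi}\Big(U+\frac{\cL W}{2N}\Big),\quad \hat\tau=\tau_*+e^{-\phi}\vartheta,\quad \hat\pi=e^{-\phi}\pi .
\end{equation}
Here $\hat A$ is read as an endomorphism, and $\vartheta=N^{-1}e^{-\phi}\dv\big(e^\phi(V+Q)\big)$. The unknowns are a function $\phi$, a vector field $W$ modulo conformal Killing fields, and a conformal Killing field $Q$. We combine the last two by setting $Q=\Pi W$, where $\Pi$ is the $L^2$ projection onto conformal Killing fields. The constraints become
\begin{equation}\label{drift}
\begin{aligned}
e^{2\kappa\phi}\Big(2\kappa\Delta\phi-\kappa\tfrac{n-2}{n}|d\phi|^2+R-|d\psi|^2\Big)+\kappa(\tau_*e^\phi+\vartheta)^2&=\Big|U+\frac{\cL W}{2N}\Big|^2+\pi^2+2\mathcal V(\psi)e^{2\phi},\\
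\dv\Big(\frac{\cL W}{2N}\Big)&=\kappa(d\vartheta-\vartheta\,d\phi)-\pi\,d\psi .
\end{aligned}
\end{equation}
This is the formulation studied in \cite{Val19,Val20}, where $e^\phi$ is written $u^q$ and $1/N$ is written $\tilde N$.

\subsection{Local and global parametrisation}
One can ask three things of such a method.
\begin{description}
\item[1)] Do the data give local coordinates near a given solution?
\item[2)] Do they determine the solution uniquely?
\item[3)] Do bounded data give bounded solutions?
\end{description}
In vacuum, the classical method is completely understood for constant mean curvature (CMC) \cite{Ise95}. Far from CMC there are existence theorems for small TT tensors \cite{HNT09,Max09}. There are also examples of non-uniqueness and non-existence \cite{Max11,Ngu18}, and numerical continuation finds many folds \cite{DHKM17}. With a focusing scalar field, folds occur even in the CMC case \cite{Pre15}. For a fixed lapse, Anderson \cite{And18} showed that the map from vacuum solutions to conformal data is Fredholm of index zero, and a local diffeomorphism near CMC solutions. The Sard--Smale theorem then applies to generic data, but says nothing about a prescribed solution.

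For the drift method, Holst, Maxwell and Mazzeo \cite{HMM17} treated perturbations of CMC solutions, allowing conformal Killing fields but not Killing fields. V\^alcu proved existence for small data in the focusing case \cite{Val19}. She also proved \textit{a priori} bounds for small drifts, on locally conformally flat manifolds with $3\leq n\leq5$ \cite{Val20}.

The last section before the annex of \cite{Val20} proposes the following programme. A given solution is produced by many choices of $N$ and $V$. One may hope that folds are coordinate singularities which disappear when that choice is changed, so that the drift method provides an atlas of the set of solutions. We carry out this programme and determine exactly where it stops. We also show that the answers to 2) and 3) are negative.

\subsection{The main results}
Let $(g,K,\psi,\pi)$ be a smooth solution of \eqref{con} and let $\tau_*\in\R$. A \emph{gauge} is an element of the convex set
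\[
\cG=\{(N,V)\text{ smooth}:\ N>0,\ \dv V=N(\tau-\tau_*)\},
\]
which carries the $C^\infty$ topology. It is non-empty when $\tau-\tau_*$ changes sign or vanishes identically. Each gauge, together with the York splitting $A=U+\cL W/2N$, exhibits our solution as a solution of \eqref{drift} with $\phi=0$ and $Q=0$.

The gauge is \emph{nondegenerate} if the linearisation of \eqref{drift} in $(\phi,W)$ is invertible there. In that case \eqref{drift} has a locally unique solution for all nearby data with the same $g$. If $g$ has no conformal Killing fields, $g$ may vary too, and the data are local coordinates on the set of all solutions. We call this a \emph{drift chart}; see Section \ref{charts}.

Set $c=|K|^2+\pi^2-\frac2{n-1}\mathcal V(\psi)$. For a function $f$ and a vector field $X$, define
\begin{equation}\label{bon}
k=fK+\nabla^sX,\qquad \cJ=\Delta f+cf-X(\tau).
\end{equation}
If the slice is displaced in spacetime with normal speed $f$ and tangential speed $X$, then $2k$ is the variation of its metric and $-\cJ$ is the variation of its mean curvature. By analogy with surface theory, we call $(f,X)\neq0$ a \emph{Bonnet field} if $k=0$ and $\cJ=0$. This is an overdetermined system which does not involve the gauge.

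\begin{theo}\label{t1}
Let $(g,K,\psi,\pi)$ be a smooth solution of \eqref{con}, and let $\tau_*$ be such that $\cG\neq\emptyset$. Assume either that $A\neq0$ on a dense set, or that $A\not\equiv0$, $\pi\equiv0$ and $\psi$ is constant. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a nondegenerate gauge.
\item[(b)] The nondegenerate gauges are open and dense in $\cG$.
\item[(c)] There is no Bonnet field, $g$ has no Killing field, and $c\not\equiv\tau(\tau-\tau_*)$.
\end{enumerate}
\end{theo}

In vacuum the result takes a simpler form.

\begin{theo}\label{t2}
Consider smooth vacuum solutions without conformal Killing fields.
\begin{enumerate}
\item For such a solution, the following are equivalent: it lies in a drift chart; the linearised constraint operator is onto when restricted to variations preserving the conformal class; there is no Bonnet field.
\item Take a smooth family of such solutions without Killing initial data, parametrised by a compact manifold of any dimension. After an arbitrarily small smooth perturbation through vacuum solutions, the family is covered by finitely many drift charts.
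\end{enumerate}
\end{theo}

Killing initial data are the elements of the cokernel of the full linearised constraint operator \cite{Mon75}. In their absence the solutions form a manifold, and the second condition in part 1 says that the map from solutions to conformal classes is a submersion. Thus \emph{the drift method gives a chart wherever any method having the conformal class among its parameters could do so}. Part 2 says that the exceptions have infinite codimension, whereas folds have codimension one. Exceptions do exist: every time-symmetric vacuum solution has the Bonnet field $(1,0)$.

The next two theorems show that the charts are only local.

\begin{theo}\label{t3}
Let $3\leq n\leq11$. Take a smooth solution of \eqref{con} without conformal Killing fields, and a nondegenerate gauge $(N,V)$ with $V(x_0)=0$ for some $x_0\in M$. For every $m\geq1$, one can change $V$ in an arbitrarily small neighbourhood of $x_0$, keeping all other data, so that \eqref{drift} has at least $m$ solutions. They persist under small perturbations of the data.
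\end{theo}

This applies, with $V=0$, to every vacuum CMC solution with $K\not\equiv0$ and no conformal Killing fields. In particular, non-uniqueness is not confined to $\tau_*=0$.

\begin{theo}\label{t4}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq3$, and let $\tau_*>0$. There are a metric $g$ conformal to the hyperbolic one, and sequences $N_j\to N>0$ and $V_j\to V$ converging in $C^\infty$, such that the vacuum system \eqref{drift} with data $(g,U=0,\tau_*,V_j)$ and lapse $N_j$ has a smooth solution with $\min\phi_j\to-\infty$.
\end{theo}

\noindent\textbf{Outline of the paper.} \textbf{Section 2} computes the linearised system. \textbf{Section 3} proves Theorem \ref{t1}. We suppose that a kernel survives all small changes of gauge, in the spirit of Uhlenbeck's genericity arguments \cite{Uhl76}. The operator is not self-adjoint and the first variation does not suffice. We use the second variation along rapidly oscillating gauges, as in Tartar's small-amplitude homogenisation \cite{Tar90}. It forces the kernel to be trivial on an open set, and we then propagate this. \textbf{Section 4} proves Theorem \ref{t2}. \textbf{Section 5} proves Theorems \ref{t3} and \ref{t4}, using slices of Minkowski space which approach a cone. The multiplicity comes from a spiral in a phase plane, as in the work of Joseph and Lundgren \cite{JL73}. \textbf{Section 6} compares the two methods, and the \textbf{Annex} contains a unique continuation lemma.

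\section{The linearised system}
Fix a smooth solution and $\tau_*$, and set $\theta=\tau-\tau_*$. A variation which preserves the conformal class, $\psi$ and $e^\phi\hat\pi$ is described by a function $v=\delta\phi$ and a symmetric tensor $S=\delta(e^\phi\hat A)-\kappa(\delta\vartheta)g$, both arbitrary. We differentiate \eqref{drift}, eliminate $R$ with \eqref{con}, and halve the first equation. The linearised constraint operator becomes
\begin{equation}\label{lin}
\cP(v,S)=\big(\kappa\Delta v+\kappa(c-\tau\theta)v-\langle K,S\rangle,\ \ \dv S+\kappa\theta\,dv\big).
\end{equation}
For $\zeta=(f,X)$, let $h=fA+\frac12\cL X$ and $p=f\tau+\dv X$ be the trace-free part and the trace of $k$. Integration by parts gives
\begin{equation}\label{pair}
\int_M\langle\cP(v,S),\zeta\rangle=\int_M\kappa v(\cJ-\theta p)-\langle S,k\rangle .
\end{equation}

In the gauge $\gamma=(N,V)$, the linearisation of \eqref{drift} at $z=(v,Z)$, with $Z=\delta W$, is
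\begin{equation}\label{P}
P_\gamma z=\cP(v,S_\gamma z),\qquad S_\gamma z=\frac1N\Big(\frac12\cL Z-\kappa\big(V(v)+\dv\Pi Z\big)g\Big).
\end{equation}
We write $P^0_\gamma$ for the differential operator obtained by omitting the finite-rank term $\dv\Pi Z$. Its second-order symbol is triangular, with the Laplace and Lam\'e symbols on the diagonal. Hence $P_\gamma$ is elliptic of index zero. It is also Fredholm from $H^2\times H^1$ to $L^2\times H^{-1}$. Indeed, modulo compact operators it acts there as
\[
\big(\kappa\Delta v-\langle A,\cL Z\rangle/2N,\ \dv(\cL Z/2N)\big),
\]
which is again triangular. By \eqref{pair}, every $\zeta\in\ker P_\gamma^*$ satisfies
\begin{equation}\label{adj}
\cJ=\theta p+\dv(pV/N).
\end{equation}

Condition (c) of Theorem \ref{t1} is necessary. A Bonnet field lies in $\ker P^*_\gamma$, by \eqref{pair}. A Killing field $Z$ gives $(0,Z)\in\ker P_\gamma$. If $c\equiv\tau\theta$, then $(1,0)\in\ker P_\gamma$.

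\section{Perturbations of the gauge}
Throughout this section, $\cU\subset\cG$ is a non-empty open set on which $\dim\ker P_\gamma$ is constant. The kernels of $P_\gamma$ and $P_\gamma^*$ then depend continuously on $\gamma\in\cU$, and smoothly along lines.

A \emph{variation} of $\gamma=(N,V)\in\cU$ is a smooth pair $(\nu,Y)$ with $\dv Y=\nu N\theta$. It defines gauges $\gamma_t=((1+t\nu)N,V+tY)$. Given $z\in\ker P_\gamma$, let $z_t\in\ker P_{\gamma_t}$ be the element whose $L^2$ projection on $\ker P_\gamma$ is $z$. Write $z'=(v',Z')$ for its derivative at $t=0$, and $S=S_\gamma z$. Then $z'\perp\ker P_\gamma$, and the derivative of $S_{\gamma_t}z_t$ is
\begin{equation}\label{Sdot}
\dot S=S_\gamma z'-\Sigma,\qquad \Sigma=\nu S+\kappa N^{-1}Y(v)g .
\end{equation}
Since $\cP$ does not depend on $\gamma$,
\begin{equation}\label{zprime}
P_\gamma z'=\cP(0,\Sigma).
\end{equation}
In particular $z'$ is linear in $(\nu,Y)$.

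Call a coordinate ball \emph{simple} if $\theta$ has no zero in it or vanishes identically in it. The union of the simple balls is dense.

\subsection{Oscillating variations}
Let $B$ be a simple ball, $\ell\not\equiv0$ a linear function of the coordinates, and $\xi=\nabla\ell$. As $\lambda\to\infty$ we use two families of variations supported in $B$.
\begin{description}
\item[(I)] For $a\in C_c^\infty(B)$, take $Y=\lambda^{-1}\sin(\lambda\ell)\,aN\theta|\xi|^{-2}\xi$. Then $\dv Y=\nu N\theta$ with $\nu=a\cos\lambda\ell+\lambda^{-1}b\sin\lambda\ell$, for a fixed $b\in C_c^\infty(B)$. We put $\Sigma_0=aS$.
\item[(II)] For a vector field $E\perp\xi$ compactly supported in $B$, take $\nu=0$ and $Y=\lambda^{-1}\dv\big(\sin(\lambda\ell)|\xi|^{-2}\xi\wedge E\big)$. This field is divergence-free, and $Y=E\cos\lambda\ell+O(\lambda^{-1})$. We put $\Sigma_0=\kappa N^{-1}E(v)g$.
\end{description}
In both cases $\Sigma=\Sigma_0\cos\lambda\ell+O(\lambda^{-1})$. For a symmetric tensor $\Sigma_0$ and $e=\xi/|\xi|$, define
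\begin{equation}\label{T}
\cT_\xi\Sigma_0=e\otimes y+y\otimes e-\frac2n\langle e,y\rangle g,\qquad y=\Sigma_0e-\frac{n-2}{2(n-1)}\Sigma_0(e,e)e .
\end{equation}
This tensor is trace-free, and $(\cT_\xi\Sigma_0-\Sigma_0)\xi=0$.

\begin{lemma}\label{osc}
For both families, $v'\to0$ in $H^1$, and $\dot S=(\cT_\xi\Sigma_0-\Sigma_0)\cos\lambda\ell+o(1)$ in $L^2$.
\end{lemma}
\begin{proof}
Let $Z_\lambda=2N\lambda^{-1}|\xi|^{-1}\sin(\lambda\ell)\,y$. Then $S_\gamma(0,Z_\lambda)=\cT_\xi\Sigma_0\cos\lambda\ell+O(\lambda^{-1})$. By \eqref{zprime},
\[
P_\gamma\big(z'-(0,Z_\lambda)\big)=\cP\big(0,(\Sigma_0-\cT_\xi\Sigma_0)\cos\lambda\ell+O(\lambda^{-1})\big).
\]
As $(\Sigma_0-\cT_\xi\Sigma_0)\xi=0$, the right side tends to zero in $H^{-1}$. Moreover $z'\perp\ker P_\gamma$ and $Z_\lambda\to0$ in $L^2$. The elliptic estimate gives $z'-(0,Z_\lambda)\to0$ in $H^1$, and \eqref{Sdot} concludes.
\end{proof}

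\begin{lemma}\label{dich}
Let $\gamma\in\cU$, $z\in\ker P_\gamma$ and $\zeta\in\ker P^*_\gamma$. At each point of $M$, either $S=0$ or $h=0$.
\end{lemma}
\begin{proof}
By \eqref{P}, the second derivative of $S_{\gamma_t}z_t$ at $t=0$ is
\[
S_\gamma z''-2\nu\dot S-2\kappa N^{-1}Y(v')g .
\]
Differentiate $P_{\gamma_t}z_t=0$ twice and pair with $\zeta$. The term $P_\gamma z''$ drops out, and \eqref{pair} gives
\[
\int_M\nu\langle\dot S,k\rangle+\kappa N^{-1}p\,Y(v')=0 .
\]
Use family (I) and let $\lambda\to\infty$. By Lemma \ref{osc}, $\int a^2\langle\cT_\xi S-S,k\rangle=0$. The choices of $a$, $\ell$ and $B$ are arbitrary, so $\langle\cT_\xi S,h\rangle=\langle S,k\rangle$ at every point and for every $\xi\neq0$. By \eqref{T}, this is the polynomial identity
\begin{equation}\label{poly}
2|\xi|^2\langle S\xi,h\xi\rangle-\frac{n-2}{n-1}S(\xi,\xi)\,h(\xi,\xi)=\langle S,k\rangle|\xi|^4 .
\end{equation}
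The polynomial $|\xi|^2$ is irreducible, so it divides $S(\xi,\xi)$ or $h(\xi,\xi)$. Suppose $h\neq0$. Since $h$ is trace-free, $|\xi|^2$ does not divide $h(\xi,\xi)$. Hence $S=\sigma g$ for some number $\sigma$. Now \eqref{poly} reads $\frac n{n-1}\sigma h(\xi,\xi)=\langle S,k\rangle|\xi|^2$, which forces $\sigma=0$.
\end{proof}

\begin{lemma}\label{const}
Let $\cU'\subset\cU$ and $\Omega\subset M$ be open. Suppose that $S_\gamma z=0$ on $\Omega$ for all $\gamma\in\cU'$ and all $z\in\ker P_\gamma$. Then these $z$ satisfy $dv=0$ and $\cL Z=0$ on $\Omega$.
\end{lemma}
\begin{proof}
The trace-free part of $S$ gives $\cL Z=0$. For every variation, $\dot S=0$ on $\Omega$. Apply Lemma \ref{osc} to family (II) in a simple ball inside $\Omega$, and take the trace. We get $E(v)=0$. Since $\xi$ and $E\perp\xi$ are arbitrary, $dv=0$.
\end{proof}

\subsection{Propagation}
Local conformal Killing fields need not extend, so we cannot apply unique continuation directly to the conclusion of Lemma \ref{const}. We apply it to $z'$ instead. The next lemma shows that a small change of gauge is felt at a distance.

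\begin{lemma}\label{vis}
Let $x_0$ lie in a simple ball, with $S(x_0)\neq0$. For all small $\eps$ there is a variation supported in $B_{x_0}(\eps)$ such that the equation $P^0_\gamma\tilde z=\cP(0,\Sigma)$ has no smooth solution on $M$ supported in $\overline{B_{x_0}(\eps)}$.
\end{lemma}
\begin{proof}
Use normal coordinates at $x_0$. Fix $\chi\in C^\infty_c(B_0(1))$ with $\int\chi=1$, and let $Y=\eps\chi(x/\eps)N\theta\,\partial_1$. We may take $\nu=(\partial_1\chi)(x/\eps)+O(\eps)$, so that $\Sigma=(\partial_1\chi)(x/\eps)S(x_0)+O(\eps)$.

Suppose that solutions $\tilde z=(\tilde v,\tilde Z)$ exist along a sequence $\eps\to0$. Multiply the two equations by $\tilde v$ and $\tilde Z$. The inequalities of Poincar\'e and Korn give
\[
\|\nabla\tilde v\|_2\leq C\eps\big(\|\nabla\tilde Z\|_2+\|\Sigma\|_2\big),\qquad \|\nabla\tilde Z\|_2\leq C\big(\|\nabla\tilde v\|_2+\|\Sigma\|_2\big).
\]
Since $\|\Sigma\|_2=O(\eps^{n/2})$, a subsequence of $\eps^{-1}\tilde z(\eps x)$ converges weakly in $H^1(\R^n)$ to $(0,Z_0)$. The field $Z_0$ has compact support and solves
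\[
\dv\cL Z_0=2N(x_0)\dv\big(\partial_1\chi\,S(x_0)\big)\qquad\text{in }\R^n .
\]
With $\mathbb A(\xi)=|\xi|^2I+(1-\frac2n)\xi\otimes\xi$, its Fourier transform is
\[
\hat Z_0(\xi)=2N(x_0)\,\hat\chi(\xi)\;\xi_1\mathbb A(\xi)^{-1}S(x_0)\xi .
\]
Both $\hat Z_0$ and $\hat\chi$ are continuous, and $\hat\chi(0)\neq0$. So the last factor, which is homogeneous of degree zero, is constant. It vanishes when $\xi_1=0$, hence identically. This gives $S(x_0)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{prop}
Suppose that the hypothesis of Lemma \ref{const} holds for some ball $\Omega$. Then it holds for $\Omega=M$, with the same $\cU'$.
\end{lemma}
\begin{proof}
Let $\gamma\in\cU'$ and $z\in\ker P_\gamma$, and suppose that $S\not\equiv0$. By Lemma \ref{const}, for every variation, $z_t|_\Omega$ consists of a constant and a conformal Killing field of $\Omega$. Therefore $(z'|_\Omega,\Pi Z')$ belongs to a fixed space of finite dimension $b$.

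Choose $b+1$ small balls $B_i$, with disjoint closures contained in $\{S\neq0\}$, and in each of them a variation given by Lemma \ref{vis}. Some non-trivial linear combination, with coefficients $t_i$, has $z'|_\Omega=0$ and $\Pi Z'=0$. By \eqref{zprime}, $P^0_\gamma z'=0$ on $M\setminus\bigcup\overline{B_i}$. This set is connected and contains $\Omega$, so $z'$ vanishes on it by Lemma \ref{uc} of the Annex. Pick $i$ with $t_i\neq0$. Then $t_i^{-1}z'$, restricted to $B_i$ and extended by zero, is a solution of the kind excluded by Lemma \ref{vis}.
\end{proof}

\subsection{The cokernel}
\begin{lemma}\label{cok}
Suppose that $h\equiv0$ for all $\gamma\in\cU$ and all $\zeta\in\ker P^*_\gamma$. Then $pA\equiv0$ for all these $\zeta$.
\end{lemma}
\begin{proof}
Suppose that $pA\neq0$ somewhere in a simple ball. This is an open condition. After adding a small divergence-free field to $V$, we may assume that $V\neq0$ at the same point.

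Use family (I). Let $\zeta'=(f',X')\perp\ker P^*_\gamma$ be the derivative of a family in $\ker P^*_{\gamma_t}$ through $\zeta$. Since $h=0$, \eqref{pair} shows that $P_\gamma^*\zeta'$ is the functional
\[
(v,Z)\longmapsto\kappa\int_M\frac pN\big(\nu V(v)-Y(v)+\nu\dv\Pi Z\big).
\]
After multiplication by $\lambda$, it is bounded on $H^2\times H^1$ and tends weakly to zero. By the Fredholm property, $\lambda\zeta'\rightharpoonup0$ in $L^2\times H^1$. Differentiating \eqref{adj} gives
\[
\Delta f'+cf'-X'(\tau)-\theta p'-\dv(p'V/N)=\dv\big(p(Y-\nu V)/N\big).
\]
The terms on the left other than $\Delta f'$ are compact from $L^2\times H^1$ to $H^{-2}$. Hence
\begin{equation}\label{fprime}
\lambda f'=\frac{a\,p\,\langle V,\xi\rangle}{N|\xi|^2}\sin\lambda\ell+o(1)\qquad\text{in }L^2 .
\end{equation}

The hypothesis also gives $f'A+\frac12\cL X'=0$. Let $\Theta$ be a smooth trace-free symmetric tensor, supported in the ball, with $\Theta\xi=0$. Pairing with $\lambda\Theta\sin\lambda\ell$, we obtain
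\[
\int_M\lambda f'\langle A,\Theta\rangle\sin\lambda\ell=\int_M\langle\lambda X',\dv\Theta\rangle\sin\lambda\ell\longrightarrow0 .
\]
By \eqref{fprime}, $p\langle V,\xi\rangle\langle A,\Theta\rangle=0$ pointwise. At our point, the restriction of $A$ to $\xi^\perp$ is therefore a multiple of the metric for a dense set of $\xi$, and so for all $\xi$. As $n\geq3$, all eigenvalues of $A$ are equal. Thus $A=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Only (c)$\Rightarrow$(b) remains. The function $\dim\ker P_\gamma$ is upper semicontinuous, so the nondegenerate gauges form an open set. If they are not dense, there is an open set $\cU$ on which this dimension is a positive constant. Since the index is zero, the cokernel is non-trivial too.

\smallskip\noindent\textbf{First case: $h\not\equiv0$ for some $\gamma\in\cU$ and $\zeta\in\ker P_\gamma^*$.} By continuity there are a ball $\Omega$ and a neighbourhood $\cU'$ of $\gamma$ such that each gauge in $\cU'$ has a cokernel element with $h\neq0$ throughout $\Omega$. By Lemma \ref{dich}, all kernel elements for these gauges have $S=0$ on $\Omega$. By Lemmas \ref{prop} and \ref{const}, they satisfy $S=0$, $dv=0$ and $\cL Z=0$ on $M$. So $Z=\Pi Z$, and the trace of $S$ gives $\dv Z=0$. Hence $Z$ is a Killing field, and $Z=0$. Finally \eqref{lin} gives $(c-\tau\theta)v=0$, so the constant $v$ vanishes. The kernel is trivial, a contradiction.

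\smallskip\noindent\textbf{Second case: $h\equiv0$ for all $\gamma\in\cU$ and $\zeta\in\ker P_\gamma^*$.} Take $\zeta\neq0$ in a cokernel. By Lemma \ref{cok}, $p=0$ on $\{A\neq0\}$. If this set is dense, then $p\equiv0$.

Otherwise $\pi\equiv0$ and $\psi$ is constant. On the interior of $\{A=0\}$, the constraints show that $\tau$ and $R$ are locally constant and that $c=-R/(n-1)$. There $X$ is a conformal Killing field, so $\Delta\dv X=\frac R{n-1}\dv X$. With \eqref{adj}, this gives
\[
(\Delta+c)p=\tau\cJ=\tau\big(\theta p+\dv(pV/N)\big).
\]
Thus $|\Delta p|\leq C(|p|+|dp|)$ on a dense set, and so on $M$. Since $p$ vanishes on the non-empty open set $\{A\neq0\}$, Aronszajn's unique continuation theorem \cite{Aro57} gives $p\equiv0$ again.

So $k=0$, and $\cJ=0$ by \eqref{adj}. This makes $\zeta$ a Bonnet field, contrary to (c).\qed

\section{The atlas}
\subsection{Drift charts}\label{charts}
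Let $(N,V_0)$ be a gauge for a smooth solution whose metric $g_0$ has no conformal Killing fields. Consider arbitrary nearby data $(\hat g,\hat K,\psi,\hat\pi)$, with $\hat g,\psi\in C^{2,\alpha}$ and $\hat K,\hat\pi\in C^{1,\alpha}$. They have a unique representation \eqref{ansatz} in which $g$ has the volume form of $g_0$ and $V=V_0+\nabla^{g_0}F$, with $F\in C^{3,\alpha}$ of mean zero. Indeed, the volume forms determine $\phi$, the York splitting determines $U$ and $W$, and the equation
\[
\dv\big(e^\phi(V_0+\nabla^{g_0}F)\big)=Ne^{2\phi}(\hat\tau-\tau_*)
\]
determines $\tau_*$ and $F$. The TT tensors form a smooth Banach bundle over the metrics without conformal Killing fields. So $(g,U,\tau_*,F,\psi,\pi;\phi,W)$ are smooth coordinates on the space of all nearby data.

If the gauge is nondegenerate, the implicit function theorem shows that the nearby solutions of \eqref{con} form a smooth graph over $(g,U,\tau_*,F,\psi,\pi)$. This is the drift chart. Any two such charts are smoothly compatible. In vacuum one omits $\psi$ and $\pi$.

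\subsection{Proof of Theorem \ref{t2}}
\textbf{Step 1: The equivalences.} If $P_\gamma$ is onto, so is $\cP$. If $\cP$ is onto, there is no Bonnet field, by \eqref{pair}. Assume now that there is no Bonnet field. Then $c=|K|^2\not\equiv0$, since otherwise $(1,0)$ would be one. If $\tau$ is constant, take $\tau_*=\tau$ and $V=0$. The equation $P_\gamma z=0$ gives first $Z=0$ and then $(\Delta+|K|^2)v=0$, so $z=0$. If $\tau$ is not constant, then $A\not\equiv0$ by \eqref{con}. The identity $c\equiv\tau(\tau-\tau_*)$ holds for at most one $\tau_*$. Theorem \ref{t1} applies to any other $\tau_*\in(\min\tau,\max\tau)$.

\smallskip\noindent\textbf{Step 2: Deforming a family.} Let $\sd_s=(g_s,K_s)$, $s\in\mathcal S$, be the family in part 2, and let $\Phi$ be the vacuum constraint map. The operator $(v,Z)\mapsto D\Phi_{\sd_s}(vg_s,\cL Z)$ is elliptic. There are no Killing initial data and $\mathcal S$ is compact. Hence, as in \cite{CS06}, the operator becomes onto for every $s$ once a fixed finite-dimensional space of smooth variations is added to its domain. Taking preimages orthogonal to the kernel gives right inverses $\cR_s$ of $D\Phi_{\sd_s}$. They are smooth in $s$, and bounded from $L^2$ to $H^2\times H^1$ and between the corresponding H\"older spaces.

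Given smooth variations $\delta_1,\dots,\delta_l$, the implicit function theorem and elliptic regularity give a smooth family of smooth solutions
\[
\sd_{s,t}=\sd_s+\sum t_i\delta_i+\cR_sy(s,t),\qquad \sd_{s,0}=\sd_s,
\]
for small $t\in\R^l$. Its derivatives at $t=0$ are $(1-\cR_sD\Phi)\delta_i$.

\smallskip\noindent\textbf{Step 3: A Bonnet field meets infinitely many obstructions.} Let $\cO_\sd\zeta=(k,\cJ)$, acting from $H^2\times H^1$ to $L^2$. By Korn's inequality and the estimate for $\Delta$, it has finite-dimensional kernel and closed range. Let $\zeta=(f,X)$ be a Bonnet field of $\sd_s$. Then $f\not\equiv0$, as there are no Killing fields. Choose $\ell$ and $\xi$ as before, and a trace-free $\Theta\not\equiv0$ with $\Theta\xi=0$, supported in a ball where $f\neq0$.

Let $\delta_\lambda=(0,\Theta\cos\lambda\ell)$. Then $D\Phi\,\delta_\lambda\rightharpoonup0$ in $L^2$, so $\cR_sD\Phi\,\delta_\lambda\rightharpoonup0$ in $H^2\times H^1$. Let $\beta_\lambda$ be the derivative of $\sd\mapsto\cO_\sd\zeta$ in the direction $(1-\cR_sD\Phi)\delta_\lambda$. It tends weakly to zero in $L^2$, and its first component is $f\Theta\cos\lambda\ell+o(1)$.

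We claim that the $\beta_\lambda$ span an infinite-dimensional space modulo the range of $\cO_{\sd_s}$. If not, their classes tend to zero in norm. Then $\beta_\lambda=\cO_{\sd_s}(f_\lambda,X_\lambda)+o(1)$, with $(f_\lambda,X_\lambda)\rightharpoonup0$ in $H^2\times H^1$. Pairing the first component with $\Theta\cos\lambda\ell$ gives
\[
\frac12\int_Mf|\Theta|^2=\lim\int_M\big(f_\lambda\langle K,\Theta\rangle-\langle X_\lambda,\dv\Theta\rangle\big)\cos\lambda\ell=0,
\]
which is false.

\smallskip\noindent\textbf{Step 4: Counting dimensions.} We argue as in Henry's transversality theorem \cite{Hen05}. The set $\mathcal Y$ of pairs $(s,\zeta)$, with $\zeta$ a Bonnet field of $\sd_s$ of norm one, is compact. Let $b$ bound $\dim\mathcal S+\dim\ker\cO_{\sd_s}$.

At a point of $\mathcal Y$, Step 3 provides $b+1$ variations whose images are independent modulo the range of $\cO_{\sd_s}$. Include them among the $\delta_i$, and project $\cO_{\sd_{s,t}}\zeta$ onto the sum of that range and the span of these images. The resulting function of $(s,t,\zeta)$ is a submersion near the point, and its zero set has dimension at most $l-1$. This remains true at $t=0$, on the same neighbourhood in $(s,\zeta)$, if further $\delta_i$ are included.

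Cover $\mathcal Y$ by finitely many such neighbourhoods and use all their variations. For small $t$, the triples $(s,t,\zeta)$ with $\zeta$ a unit Bonnet field of $\sd_{s,t}$ then lie in finitely many manifolds of dimension at most $l-1$. Their projection to $\R^l$ has measure zero. So for almost every small $t$, no $\sd_{s,t}$ has a Bonnet field. The absence of conformal Killing fields is an open condition, and Step 1 and the compactness of $\mathcal S$ finish the proof.\qed

\section{Slices which approach a cone}
\subsection{Reduction to a phase plane}
We work in vacuum with a Euclidean background. Write $r=|x|$ and $t=\log r$, and denote $d/dt$ by a dot. Let $\beta(t)$ be any function and let $\varrho>0$ solve $\dot\varrho=\varrho\cosh\beta$. The spherically symmetric slice of Minkowski space with area radius $\varrho$ and time coordinate $\int\varrho\sinh\beta\,dt$ has metric $(\varrho/r)^2dx^2$. Its principal curvatures are $\dot\beta/\varrho$ and, with multiplicity $n-1$, $\sinh\beta/\varrho$. For any radial lapse, its metric and $\hat A$ have the form \eqref{ansatz} with $U=0$ and
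\begin{equation}\label{rad}
e^{\phi/n}=\varrho/r,\qquad W=w\,x,\qquad \dot w=Ne^\phi(\dot\beta-\sinh\beta)/\varrho .
\end{equation}
The constraints hold automatically. So \eqref{drift} holds, with $Q=0$, as soon as $\hat\tau=\tau_*+e^{-\phi}\vartheta$.

Take $N=1$ and $V=\chi(t)x$. Since $\dot\phi=n(\cosh\beta-1)$, we have $\vartheta=\dot\chi+n\chi\cosh\beta$. In terms of $y=nre^{-\kappa\phi}=nr^n\varrho^{1-n}$, the equations are
\begin{equation}\label{ode}
\begin{gathered}
\dot\beta=y\Big(\chi\cosh\beta+\frac{\dot\chi}n\Big)-(n-1)\sinh\beta+\tau_*\varrho,\\
\dot y=y\big(n-(n-1)\cosh\beta\big),\qquad\dot\varrho=\varrho\cosh\beta .
\end{gathered}
\end{equation}

Where $\chi=1$, this system is autonomous and odd, and its eigenvalues at the origin are $1-n,1,1$. By Poincar\'e's theorem the flow on the unstable manifold is analytically linearisable, so its trajectories are odd analytic functions of $r$. They give one solution $(\phi,W)$ smooth at $x=0$, up to adding a constant to $w$, for each value of $\phi(0)$.

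If also $\tau_*=0$, the equations for $(\beta,y)$ decouple. Let $\Gamma(t)$ be their trajectory with $y\sim e^t$ and $\beta\to0$ as $t\to-\infty$. Define $\beta_0,y_0>0$ by $\cosh\beta_0=\frac n{n-1}$ and $y_0=(n-1)\tanh\beta_0$. This equilibrium is a spacelike cone.

\begin{lemma}\label{spiral}
For $n\geq3$, the equilibrium $(\beta_0,y_0)$ is a sink and $\Gamma(t)\to(\beta_0,y_0)$ as $t\to\infty$. For $n\leq11$ it is a focus.
\end{lemma}
\begin{proof}
The trajectory lies in the forward invariant quadrant $\beta,y>0$. The function
\[
H=y-y_0\log y+\int_0^\beta\Big(n-1-\frac n{\cosh b}\Big)db
\]
is proper on $\{\beta\geq0,\,y>0\}$, and
\[
\dot H=-(n-1)^2(\cosh\beta-\cosh\beta_0)(\tanh\beta-\tanh\beta_0)\leq0 .
\]
LaSalle's principle gives the convergence. The linearisation at the equilibrium has trace $-(n-1)^2/n$ and determinant $2n-1$. Its eigenvalues are non-real when $(n-1)^4<4n^2(2n-1)$, which holds for $3\leq n\leq11$.
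\end{proof}

\subsection{Proof of Theorem \ref{t4}}
\textbf{Step 1: Near the centre.} Take $\chi=1$, and let $(\beta_j,y_j,\varrho_j)$ be the smooth solution with $\phi(0)=-j$. As a function of $t+\kappa j+\log n$, it converges locally uniformly to $(\Gamma,0)$.

The sink has a small compact neighbourhood which is forward invariant for $(\beta,y)$ as long as $\tau_*\varrho\leq\eps_0$, for some $\eps_0>0$. By Lemma \ref{spiral}, $(\beta_j,y_j)$ enters it at a radius $r_j\to0$. Inside it, $\varrho^{n-1}=nr^n/y\leq Cr^n$. So $(\beta_j,y_j)$ stays there for $r_j\leq r\leq r_0$, where $r_0$ is small and independent of $j$. Along a subsequence, $\beta_j$ and $\log\varrho_j$ converge in $C^\infty_{loc}(0<r\leq r_0)$.

\smallskip\noindent\textbf{Step 2: Closing the slice.} In a chart $r<r_1$, the hyperbolic metric is $g_{\rm hyp}=4(1-r^2)^{-2}dx^2$. We may assume $r_0<r_1$. Let $g$ be conformal to $g_{\rm hyp}$ and Euclidean in this chart. It has no conformal Killing fields, by Bochner's argument.

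Using fixed cut-off functions, extend $\beta_j$ beyond $r_0$ so that it vanishes on an intermediate annulus and satisfies $\sinh\beta_j=2r/(1-r^2)$ near $r_1$. Extend $\varrho_j$ by its equation. Near $r_1$ the slice is a hyperboloid, with data $(L_j^2g_{\rm hyp},L_jg_{\rm hyp})$, where $L_j$ has a positive limit. These data solve the vacuum constraints on all of $M$. We thus obtain smooth vacuum solutions $(e^{2\phi_j/n}g,\hat K_j)$ on $M$, which converge smoothly away from the centre.

\smallskip\noindent\textbf{Step 3: Their drift data.} Let $G_j=e^{2\phi_j}(\hat\tau_j-\tau_*)$. For $r<r_0$ we have $G_j=\dv(e^{\phi_j}x)>0$, so $\int_MG_j$ converges. On the intermediate annulus $G_j<0$. Add to the constant $1$ non-negative multiples of two fixed radial bump functions, one in $r_0/2<r<r_0$ and one in that annulus. This gives a convergent sequence of lapses $N_j\geq1$ with $\int_MN_jG_j=0$.

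Let $\eta$ be a cut-off supported in $r<r_0/2$ and equal to $1$ near the centre. The functions $N_jG_j-\dv(\eta e^{\phi_j}x)$ have integral zero, vanish on a fixed ball around the centre, and converge smoothly. They are therefore the divergences of a smoothly convergent sequence of fields $Y_j$ vanishing on a smaller fixed ball. Then $V_j=\eta x+e^{-\phi_j}Y_j$ converges in $C^\infty(M)$, and $\dv(e^{\phi_j}V_j)=N_jG_j$.

Finally define $W_j$ by \eqref{rad} with lapse $N_j$, taking $w=0$ near $r_1$, and extend it by zero. Then $(\phi_j,W_j)$ solves \eqref{drift} with $U=0$, and $\phi_j(0)=-j$.\qed

\subsection{Many solutions on $\R^n$}
Let $C^{k,\alpha}_{-\sigma}$ denote the usual weighted H\"older space of fields on $\R^n$ decaying like $r^{-\sigma}$. Since $0<\frac12<n-2$, the Laplace and Lam\'e operators are isomorphisms from $C^{2,\alpha}_{-1/2}$ to $C^{0,\alpha}_{-5/2}$. Elliptic operators asymptotic to them are Fredholm between these spaces.

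\begin{lemma}\label{model}
Let $3\leq n\leq11$ and $m\geq1$. There is $V_*\in C_c^\infty(\R^n,\R^n)$ such that the Euclidean vacuum system, with $N=1$, $U=0$, $\tau_*=0$, $Q=0$ and drift $V_*$, has $m$ smooth solutions $(\phi_*,W_*)$ with distinct values of $\phi_*(0)$. Their derivatives of order $i\geq0$ are $O(r^{1-n-i})$, and their linearisations are invertible from $C^{2,\alpha}_{-1/2}$ to $C^{0,\alpha}_{-5/2}$.
\end{lemma}
\begin{proof}
Fix $0\leq\chi\leq1$, equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$. For $T\in\R$, take the solution of \eqref{ode} with $(\beta,y)=\Gamma(t+T)$ for $t\leq0$. It has $ne^{-\kappa\phi(0)}=e^T$.

This solution extends across $1\leq r\leq2$. Indeed, $\dot y\leq y$ bounds $y$ from above. The first equation then bounds $\beta$ from below. Finally
\[
\frac d{dt}\Big(\beta+\frac y{n-1}\Big)=(\chi-1)y\cosh\beta+y\Big(\frac{\dot\chi}n+\frac n{n-1}\Big)-(n-1)\sinh\beta\leq C
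\]
bounds $\beta$ from above. The same argument applies to any initial state with $y>0$ at $r=1$. For $r\geq2$, the equations integrate to
\[
\tanh(\beta/2)=C_0r^{1-n},\qquad \phi=\phi_\infty+\frac n{n-1}\log\big(1-C_0^2r^{2-2n}\big),
\]
and $w=O(r^{-n})$ for a suitable constant of integration. The map $(\beta,y)|_{r=1}\mapsto(C_0,\phi_\infty)$ is an analytic local diffeomorphism.

Set $\mu(T)=e^{-\kappa\phi_\infty}$. By the scaling of \eqref{drift}, the pair $(\phi-\phi_\infty,\mu W)$ is a solution with drift $\mu(T)\chi x$, and it has the required decay. Its linearisation is an analytic family of Fredholm operators in $T$. This follows from the analyticity of $\Gamma$ in $e^t$ for $r\leq1$, from analytic dependence on initial values for $1\leq r\leq2$, and from the formulas above for $r\geq2$. As $T\to-\infty$, the solution and the drift tend to zero, so the linearisation is invertible. By the analytic Fredholm theorem it is invertible for all $T$ outside a discrete set.

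As $T\to\infty$, $\Gamma(T)$ spirals into $(\beta_0,y_0)$, where $\phi_\infty$ has non-zero differential. Thus $\mu(T)$ tends to a limit $\mu_\infty>0$, and $\mu(T)-\mu_\infty$ changes sign infinitely often. Every value close enough to $\mu_\infty$ is taken at least $m$ times. Choose one outside the countable image of the exceptional set. The corresponding solutions have the same $\phi_\infty$ and different $T$, hence different values at the origin.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Multiplying $N$, $V$ and $W$ by a constant, we may assume $N(x_0)=1$. Let $(0,W_0)$ be the given solution. Use normal coordinates at $x_0$, and a fixed cut-off $\eta$ equal to $1$ near $x_0$. For small $\delta$, take the drift $V+V_*(x/\delta)$. Each solution in Lemma \ref{model} gives an approximate solution
\[
\big(\eta\,\phi_*(x/\delta),\ W_0+\eta\,W_*(x/\delta)\big).
\]
We correct it by a standard gluing argument.

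Let $\rho=(\delta^2+d_g(x,x_0)^2)^{1/2}$. Around each point take a ball of radius a small fixed multiple of $\rho$, and rescale it to unit size. Let $\|z\|_{\mathsf X}$ be the supremum of $(\rho/\delta)^{1/2}$ times the rescaled $C^{2,\alpha}$ norm of $z$. Define $\|F\|_{\mathsf Y}$ in the same way, with the rescaled $C^{0,\alpha}$ norm of $\rho^2F$.

On these balls, the system multiplied by $\rho^2$ differs from the Euclidean one by terms with coefficients $O(\rho)$. This uses $V(x_0)=0$. The background is an exact solution, and the inserted terms have size $O((\delta/\rho)^{n-1})$. So the error is $O(\rho(\delta/\rho)^{n-1})$, which is $O(\delta)$ in $\mathsf Y$. Since $\delta\leq\rho$, the second derivative of the nonlinear map from $\mathsf X$ to $\mathsf Y$ is uniformly bounded on the unit ball around the approximate solution.

We claim that the linearisation $P_\delta$, which has index zero, has a uniformly bounded inverse. Otherwise there are $\delta\to0$ and $z_\delta$ with $\|z_\delta\|_{\mathsf X}=1$ and $\|P_\delta z_\delta\|_{\mathsf Y}\to0$. By Schauder estimates, $(\rho/\delta)^{1/2}|z_\delta|$ is bounded below at some points $x_\delta$. Rescale by $\rho(x_\delta)$, normalise, and pass to a non-zero limit $z$. There are three cases.
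\begin{enumerate}
\item If $\rho(x_\delta)/\delta$ is bounded, then $z\in C^{2,\alpha}_{-1/2}$ lies in the kernel of the linearisation in Lemma \ref{model}.
\item If $\delta\ll\rho(x_\delta)\ll1$, then $z$ solves the Euclidean Laplace and Lam\'e equations on $\R^n\setminus\{0\}$, and $|z|\leq Cr^{-1/2}$.
\item If $\rho(x_\delta)$ is bounded below, then $P_\gamma z=0$ on $M\setminus\{x_0\}$, and $|z|\leq Cr^{-1/2}$.
\end{enumerate}
In the last two cases the singularity is removable, because $\frac12<n-2$. So $z=0$ in all three cases, a contradiction.

The contraction principle now gives an exact solution within $O(\delta)$ in $\mathsf X$ of each approximate one. It is smooth and its linearisation is invertible. For small $\delta$ the $m$ solutions have distinct values $\phi(x_0)$. They persist by the implicit function theorem.\qed

\section{Discussion: what does the drift add?}
The argument of Section 3 also applies to the classical method, where the only gauge is the lapse.

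\begin{prop}\label{classical}
Take a smooth solution of \eqref{con} without conformal Killing fields, and with $d\tau\neq0$ on a dense set. The classical conformal system has an invertible linearisation for some lapse if and only if no $(f,X)\neq0$ satisfies $h=0$ and $\cJ=0$. In that case such lapses are open and dense.
\end{prop}
\begin{proof}
With $S=\cL Z/2N$, the linearisation is
\[
\big(\kappa(\Delta+c)v-\langle A,S\rangle,\ \dv S-\kappa v\,d\tau\big).
\]
Its pairing with $\zeta$ is $\int\kappa v\cJ-\langle S,h\rangle$, so the condition is necessary. For the converse, use variations with $Y=0$ and $\nu$ arbitrary. Lemmas \ref{osc}, \ref{dich}, \ref{vis} and \ref{uc} hold with the same proofs, with $V=0$ and $h$ in place of $k$. On an open set where $S=0$, the second equation gives $v=0$. This replaces Lemma \ref{const}, and Lemma \ref{prop} follows. In the first case of the proof of Theorem \ref{t1} we get $S\equiv0$, hence $z=0$. In the second case $h\equiv0$, and the adjoint equation is $\cJ=0$.
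\end{proof}

So the classical method is obstructed by every displacement of the slice which preserves its mean curvature and its \emph{conformal class}. For the drift method the displacement must preserve the \emph{metric}, and by Theorem \ref{t2} no method of conformal type can do better in vacuum.

The folds of \cite{Pre15} show the gain. Consider a solution with constant $\tau\neq0$ and $\Delta+c\geq0$, as at the fold ending a stable branch. If $\Delta+c$ has a kernel, the classical system is degenerate for every lapse. For a Bonnet field, $(\Delta+c)f=0$, so $f$ has a sign or vanishes identically. But $p=0$ gives $\tau\int f=0$, so $f=0$ and $X$ is a Killing field. Hence, if $g$ has no Killing field, $c\not\equiv0$ and $A\neq0$ on a dense set, a generic lapse and divergence-free drift remove the fold.

Two global questions are not decided here. We do not know whether the vacuum drift system can fail to have any solution for data whose $V=0$ counterpart is solvable. Also, Theorem \ref{t4} concerns collapse of the conformal factor, which the positivity hypothesis of \cite{Val20} excludes. It does not settle the problem of bounds for large drifts under that hypothesis.

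\section{Annex: unique continuation}
We use the Carleman estimate with two large parameters \cite{FI96,LR15}, in the following local form. Let $\ell$ be smooth near $x_0$, with $\ell(x_0)=0$ and $d\ell(x_0)\neq0$. There is a constant $C$ such that, for each large $\mu$, there are a neighbourhood $O$ of $x_0$ and $s_0$ for which
\begin{equation}\label{carl}
\mu\,[w]^2\leq C\|\omega\Delta w\|_2^2,\qquad [w]^2:=\sum_{i=0}^2\sigma^{3-2i}\|\omega\nabla^iw\|_2^2,
\end{equation}
for all $w\in C_c^\infty(O)$ and $s\geq s_0$. Here $\sigma=s\mu$ and $\omega=\exp(se^{\mu\ell})$. The device of adding a divergence to the unknowns is familiar for the Lam\'e system; see \cite{DR93,LNUW11}.

\begin{lemma}\label{uc}
A smooth solution of $P^0_\gamma z=0$ on a connected open set which vanishes on a non-empty open subset vanishes identically.
\end{lemma}
\begin{proof}
Let $D=\dv Z-V(v)$, and write $|w|_i$ for the pointwise norm of the $i$-jet of $w$. The second equation says that $\dv\cL Z-2\kappa\,d(V(v))$ is a linear expression in $\nabla v$ and $\nabla Z$ with smooth coefficients. Recall that
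\[
\dv\cL Z=-\nabla^*\nabla Z+\big(1-\tfrac2n\big)d\dv Z+\operatorname{Ric}(Z),\qquad \dv\dv\cL Z=-2\kappa\Delta\dv Z+2\dv\operatorname{Ric}(Z).
\]
The two equations, and the divergence of the second, therefore give in local coordinates
\[
|\Delta v|\leq C(|v|_1+|Z|_1),\quad |\Delta Z^i|\leq C(|D|_1+|v|_2+|Z|_1),\quad |\Delta D|\leq C(|v|_2+|Z|_2).
\]

Suppose that $z\not\equiv0$. There are a point $x_0$ of its support and a function $\ell$ as above such that $\ell<0$ on the rest of the support near $x_0$. Let $\eta\in C_c^\infty(O)$ equal $1$ near $x_0$, and set
\[
\mathcal E=\sigma[\eta v]^2+[\eta Z]^2+\sigma^{-1}[\eta D]^2 .
\]
Apply \eqref{carl} to $\eta v$, $\eta Z^i$ and $\eta D$, with weights $\sigma$, $1$ and $\sigma^{-1}$. The terms containing derivatives of $\eta$ are supported where $\ell\leq-\eps$, for some $\eps>0$. The remaining terms are bounded by $\mathcal E$. Thus
\[
\mu\,\mathcal E\leq C\mathcal E+C_\mu\,\sigma\exp(2se^{-\mu\eps}),
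\]
with $C$ independent of $\mu$ and $s$. Fix a large $\mu>2C$ and let $s\to\infty$. It follows that $z$ vanishes near $x_0$, a contradiction.
\end{proof}

\begin{thebibliography}{LNUW11}
\bibitem[And18]{And18} M. T. Anderson, On the conformal method for the Einstein constraint equations, arXiv:1812.06320.
\bibitem[Aro57]{Aro57} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957).
\bibitem[CBG69]{CBG69} Y. Choquet-Bruhat and R. Geroch, Global aspects of the Cauchy problem in general relativity, Comm. Math. Phys. 14 (1969).
\bibitem[CS06]{CS06} J. Corvino and R. Schoen, On the asymptotics for the vacuum Einstein constraint equations, J. Differential Geom. 73 (2006).
\bibitem[DHKM17]{DHKM17} J. Dilts, M. Holst, T. Kozareva and D. Maxwell, Numerical bifurcation analysis of the conformal method, arXiv:1710.03201.
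\bibitem[DR93]{DR93} B. Dehman and L. Robbiano, La propri\'et\'e du prolongement unique pour un syst\`eme elliptique: le syst\`eme de Lam\'e, J. Math. Pures Appl. 72 (1993).
\bibitem[FI96]{FI96} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of evolution equations}, Seoul National University, 1996.
\bibitem[Hen05]{Hen05} D. Henry, \emph{Perturbation of the boundary in boundary-value problems of partial differential equations}, Cambridge University Press, 2005.
\bibitem[HMM17]{HMM17} M. Holst, D. Maxwell and R. Mazzeo, Conformal fields and the structure of the space of solutions of the Einstein constraint equations, arXiv:1711.01042.
\bibitem[HNT09]{HNT09} M. Holst, G. Nagy and G. Tsogtgerel, Rough solutions of the Einstein constraints on closed manifolds without near-CMC conditions, Comm. Math. Phys. 288 (2009).
\bibitem[Ise95]{Ise95} J. Isenberg, Constant mean curvature solutions of the Einstein constraint equations on closed manifolds, Class. Quantum Grav. 12 (1995).
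\bibitem[JL73]{JL73} D. D. Joseph and T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, Arch. Rational Mech. Anal. 49 (1973).
\bibitem[LNUW11]{LNUW11} C.-L. Lin, G. Nakamura, G. Uhlmann and J.-N. Wang, Quantitative strong unique continuation for the Lam\'e system with less regular coefficients, arXiv:1005.3382.
\bibitem[LR15]{LR15} J. Le Rousseau, On Carleman estimates with two large parameters, Indiana Univ. Math. J. 64 (2015).
\bibitem[Max09]{Max09} D. Maxwell, A class of solutions of the vacuum Einstein constraint equations with freely specified mean curvature, Math. Res. Lett. 16 (2009).
\bibitem[Max11]{Max11} D. Maxwell, A model problem for conformal parameterizations of the Einstein constraint equations, Comm. Math. Phys. 302 (2011).
\bibitem[Max21]{Max21} D. Maxwell, Initial data in general relativity described by expansion, conformal deformation and drift, Comm. Anal. Geom. 29 (2021); arXiv:1407.1467.
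\bibitem[Mon75]{Mon75} V. Moncrief, Spacetime symmetries and linearization stability of the Einstein equations I, J. Math. Phys. 16 (1975).
\bibitem[Ngu18]{Ngu18} T. C. Nguyen, Nonexistence and nonuniqueness results for solutions to the vacuum Einstein conformal constraint equations, Comm. Anal. Geom. 26 (2018).
\bibitem[Pre15]{Pre15} B. Premoselli, Effective multiplicity for the Einstein-scalar field Lichnerowicz equation, Calc. Var. Partial Differential Equations 53 (2015).
\bibitem[Tar90]{Tar90} L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, Proc. Roy. Soc. Edinburgh A 115 (1990).
\bibitem[Uhl76]{Uhl76} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976).
\bibitem[V\^al19]{Val19} C. V\^alcu, The constraint equations in the presence of a scalar field: the case of the conformal method with volumetric drift, Comm. Math. Phys. 373 (2020).
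\bibitem[V\^al20]{Val20} C. V\^alcu, Stability for small data: the drift model of the conformal method, arXiv preprint, January 2020.
\end{thebibliography}
\end{document}
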